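\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\gs{\sigma}
\newcommand\go{\omega}

\title[Phragm\'en's method with three or more parties]
{Phragm\'en's election method with three or more parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the party version of Phragm\'en's election method when the number of seats tends to infinity. Janson and \"Oberg proved that the proportions of seats always converge when there are two parties, and asked what happens with more. We prove convergence, with bounded error and ultimate periodicity, for any number of parties and any family of ballots, outside a closed set of votes of Hausdorff codimension at least one. We also show that the general answer is negative: there is an election with three parties and real vote weights in which no tie occurs and the proportions diverge. With integer numbers of votes, divergence occurs for four parties, and periodicity fails already for three.
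\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}\noindent
This paper concerns the following dynamical system, the party version of Phragm\'en's election method \cite{Phr,SJ}. There are $N$ parties, and each voter approves a non-empty set $\gs$ of them, called a \emph{ballot}. Let $\Pi$ be the family of ballots that occur, and $v_\gs>0$ the number of votes for $\gs\in\Pi$. As in \cite{JO}, these numbers may be real. Each ballot has a \emph{free voting power} $x_\gs$, which starts at $0$ and grows at unit speed. When
\begin{equation}
V_i(x):=\sum_{\gs\ni i}v_\gs x_\gs
\end{equation}
reaches $1$, party $i$ gets a seat and $x_\gs$ is reset to $0$ for all $\gs\ni i$. At a tie, any one of the tied parties is chosen and the rule is then applied again. We write $n_i$ for the number of seats given to party $i$ among the first $n$.

Mora and Oliver \cite{MO} observed numerically that, for two parties, the limit of $n_i/n$ is a devil's staircase as a function of the votes. Janson and \"Oberg \cite[Theorem 1.2]{JO} explained this by a reduction to a contracted rotation. They proved that $n_i=p_in+O(1)$ for all votes, unless every voter approves both parties. If some voters approve both, then the limit is rational and the seats are eventually periodic for almost all votes. By a theorem of Laurent and Nogueira \cite{LN}, this includes all integer votes \cite[Theorem 11.5]{JO}. They asked \cite[Problem 1.4]{JO} whether the proportions converge for $N\ge3$, and what the limits are. We know of no earlier result on this question.

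Typical piecewise contractions are known to be asymptotically periodic in several settings; see Nogueira, Pires and Rosales \cite{NPR} and Gaiv\~ao \cite{Gai} for the interval, and Gaiv\~ao and Pires \cite{GP} and Jain and Liverani \cite{JL} for higher dimensions. From \cite{Gai,GP} we take the plan of combining a subexponential bound on the number of itineraries with a covering of the parameter space. In our case the votes move the branches and their domains together, the branches need not be injective, and there is no contraction when the elected parties form separate groups. Moreover, piecewise affine contractions can have positive entropy \cite{KR}.

Section \ref{Sdef} contains the transversality lemma that overcomes these difficulties; it is proved by letting one ballot become infinitely heavy. In Section \ref{Sreg} we show that the absence of certain ties forces periodicity, and in Section \ref{Shaus} we estimate the set of votes for which such ties occur.

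In Section \ref{Sthree} we embed an interval exchange in an election with three parties. The exchange is built in the manner of Keane's non-ergodic examples \cite{Keane}, with the induction of Ferenczi and Zamboni \cite{FZ,DU}. Interval exchanges have been realized by piecewise contractions before; see Pires \cite{Pires} and Fernandes and Pires \cite{FP}. Section \ref{Sint} treats integer votes by a different mechanism, a discrete form of Bowen's heteroclinic cycle \cite{Takens}.

\medskip\noindent\textbf{Main results.}
Two parties that appear on exactly the same ballots are always tied, and may be merged into one. Apart from this, the first theorem allows any family of ballots. Let $\Omega:=(0,\infty)^\Pi$.

\begin{theorem}\label{Tgen}
Suppose that every party appears on some ballot in $\Pi$, and that no two parties appear on exactly the same ballots. There is a closed subset $E$ of $\Omega$, of Hausdorff dimension at most $|\Pi|-1$, such that the following holds for $v\notin E$, however ties are broken.
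\begin{enumerate}
\item[(i)] There are numbers $p_i$ such that $n_i=p_in+O(1)$.
\item[(ii)] For each $\gs\in\Pi$, the sequence of seats given to the parties in $\gs$ is eventually periodic. It is the same for all $v$ in a component of $\Omega\setminus E$.
\item[(iii)] The parties with $p_i>0$ split into blocks such that every ballot meets exactly one block. Each such $p_i$ is a rational multiple of the proportion of votes that meet the block of $i$. The blocks and the multipliers are constant on each component of $\Omega\setminus E$.
\end{enumerate}
In particular, if $\Pi$ contains the set of all parties, then the whole sequence of seats is eventually periodic, and the $p_i$ are rational and locally constant.
\end{theorem}

\begin{remark}
The dimension bound is optimal. Let $N\ge2$ and let $\Pi$ consist of all non-empty sets. Then $p=(p_i)$ is locally constant off $E$. It is not constant, because $p_i\ge v_{\{i\}}/\sum_\gs v_\gs$. Hence $E$ disconnects $\Omega$, and so has dimension at least $|\Pi|-1$.
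\end{remark}

For two parties, the exceptional votes affect only the rationality of the limit. For three, the limit itself may fail to exist.

\begin{theorem}\label{Tthree}
For every $N\ge3$ there is an election with $N$ parties and real vote weights in which no tie ever occurs and $(n_i/n)_i$ does not converge.
\end{theorem}

\begin{theorem}\label{Tint}
There are elections with integer numbers of votes that have the following properties, however ties are broken.
\begin{enumerate}
\item[(i)] For any given $N\ge4$: there are $N$ parties, and $(n_i/n)_i$ does not converge.
\item[(ii)] There are three parties, and one of them gets $\frac27n-\Theta(\log n)$ seats. In particular, the seats are not eventually periodic.
\end{enumerate}
\end{theorem}

One case of the convergence question remains open.

\begin{problem}
Do the proportions converge in every election with three parties, integer numbers of votes and no ties?
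\end{problem}

\section{Notation and some basic properties}\label{Sdef}

\subsection{Orbits}
We regard $\Pi$ as an abstract set with $d$ elements, and describe party $i$ by the set $S_i\subseteq\Pi$ of ballots that approve it. A \emph{system} is a family of non-empty sets $S_i$ that cover $\Pi$, none of which is contained in another. Until the proof of Theorem \ref{Tgen} in Section \ref{SSpf}, our general results concern systems. Two distinct parties are \emph{adjacent} if $S_i\cap S_j\ne\emptyset$, and connectedness refers to this relation.

Let $W_i:=\sum_{\gs\in S_i}v_\gs$ and $M:=\sum_\gs v_\gs$. Following \cite[Section 11.3]{JO}, define
\begin{equation}
\Delta_i(x):=\frac{1-V_i(x)}{W_i},\qquad
f_i(x)_\gs:=\begin{cases}0,&\gs\in S_i,\\ x_\gs+\Delta_i(x),&\gs\notin S_i.\end{cases}
\end{equation}
The state space is the compact set $K_v:=\{x\ge0:V_i(x)\le1\text{ for all }i\}$. Party $i$ is \emph{eligible} at $x$ if $\Delta_i(x)$ is minimal. An \emph{orbit} is a sequence in $K_v$ with $x(n+1)=f_{\go_n}(x(n))$, where $\go_n$ is eligible at $x(n)$. We call $(\go_n)$ its \emph{word}. A \emph{past} is an orbit indexed by $n\le0$. For a finite word $w$, let $f_w$ be the composition of the corresponding maps. We also view orbits in continuous time, as in the introduction.

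The total $\sum_\gs v_\gs x_\gs$ grows at rate $M$ and drops by $1$ at each seat. We call this the \emph{balance}. It shows that $Mt+O(1)$ seats are awarded in time $t$. Since $x_\gs\le1/v_\gs$, every ballot is reset at bounded intervals.

A state is a \emph{conflict} if two adjacent parties are eligible. All these notions are defined by closed conditions. Thus, if $v_k\to v$, orbit segments for $v_k$ with lengths tending to infinity have a subsequence converging to an orbit for $v$, if aligned at the beginning, or to a past, if aligned at the end. Eligibility and conflicts persist in the limit. We refer to this as \emph{passing to the limit}.

\subsection{Contraction and transversality}
Let $P_i$ be the stochastic matrix that replaces the coordinates in $S_i$ by their $v$-weighted average and leaves the others unchanged. Then
\begin{equation}\label{fP}
f_i(x)=P_ix-W_i^{-1}1_{S_i}+\Delta_i(x)\one .
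\end{equation}
Both $f_i(x)$ and $g_{ij}(x):=\Delta_i(x)-\Delta_j(x)$ depend only on $x$ modulo constant vectors. An \emph{$L$-word} is a word in which any $L$ consecutive letters include every party.

\begin{lemma}\label{Lcontr}
Fix a connected system and $L$. For every left-infinite $L$-word $\go$ there is an analytic function $x^\go(v)$ on $\Omega$ with the following property. Every compact subset of $\Omega$ has a complex neighbourhood on which, for all $\go$, $x$ and $n$,
\begin{equation}\label{contr}
|f_{\go_{-1}}\circ\dots\circ f_{\go_{-n}}(x)-x^\go(v)|\le C(1+|x|)\lambda^n,
\end{equation}
where $C$ and $\lambda<1$ are constants.
\end{lemma}

\begin{proof}
Multiply a non-negative row vector with support $T$ by $P_i$. The support becomes $T\cup S_i$ if $T$ meets $S_i$, and is otherwise unchanged. By connectedness, it grows during any $L$ consecutive letters unless it is already $\Pi$. Hence the product over $dL$ consecutive letters has only positive entries, and strictly contracts the seminorm $\max_{\gs,\tau}|x_\gs-x_\tau|$. There are finitely many such products, so the contraction is uniform for nearby complex $v$. The result follows from \eqref{fP}.
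\end{proof}

In particular, $x^\go$ depends continuously on $\go$, and a past whose word is the $L$-word $\go$ ends at $x^\go(v)$.

\begin{lemma}\label{Lsink}
Let $x=x^\go(v)$ as in Lemma \ref{Lcontr}, or let $x=f_w(0)$ for a finite word $w$ in any system. If $S_j\not\subseteq T\subseteq\Pi$, then
\begin{equation}\label{Phi}
\Phi(v):=\sum_{\gs\in T}v_\gs\bigl(x_\gs+\Delta_j(x)\bigr)
\end{equation}
is not a positive constant on $\Omega$. In particular, $g_{ij}(x)$ does not vanish identically in $v$ when $i\ne j$.
\end{lemma}

\begin{proof}
Choose $\tau\in S_j\setminus T$ and let $v_\tau\to\infty$, keeping the other votes fixed. Work modulo constants, with representatives satisfying $x_\tau=0$. If $\tau\notin S_k$, then $f_k$ acts by $x\mapsto P_kx-W_k^{-1}1_{S_k}$, independently of $v_\tau$. If $\tau\in S_k$, then $f_k$ converges to the map that sets the coordinates in $S_k$ to $0$. All the limit maps preserve the cone $\{x\le0\}$.

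The limit matrices are stochastic, with $\tau$ absorbing. By the support argument above, their product over $dL$ letters of an $L$-word has a positive column $\tau$, and thus contracts. Hence, in both cases of the lemma, $x$ converges to a point of the cone. Also $\Delta_j(x)\to0$. Therefore $\lim\Phi\le0$.

Finally, $T=S_i$ gives $\Phi=1-W_i\,g_{ij}(x)$.
\end{proof}

\subsection{Two parties}\label{SStwo}
Both counterexamples are built on the two-party map of \cite{JO}, which we record in a convenient form. Let the ballots approving $A$ but not $B$, $B$ but not $A$, and both, have total weights $\alpha$, $\beta$ and $\zeta$. Call them the \emph{classes} $A$, $B$ and $AB$. Assume $\alpha>\beta$ and $\alpha+\zeta=1$. In Sections \ref{Sthree} and \ref{Sint} we write $\mu:=\beta+\zeta$ and $M:=1+\beta$, and we apply the balance to these three classes.

The \emph{mass} of a class is its sum of $v_\gs x_\gs$. Just after a seat for $A$, only class $B$ has any mass. Write this mass as $\beta y$, and call $y$ the \emph{excess}. At time $t$ later, $V_A=t$ and $V_B=\beta y+\mu t$. Put
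\begin{equation}\label{G}
y^*:=\frac{\alpha-\beta}{\beta},\qquad G(y):=1-\frac{\alpha(1-\beta y)}{\mu}.
\end{equation}
Suppose that no other party intervenes. If $y<y^*$, the next seat goes to $A$ and the excess becomes $y+1$. If $y>y^*$, the next two seats go to $B$ and $A$, and the excess becomes $G(y)$.

\section{Regular votes and periodicity}\label{Sreg}\noindent
We call $v$ \emph{regular} if no past ends in a conflict. Passing to the limit shows that the regular votes form an open set.

The \emph{$\gs$-sequence} of a word is the subsequence of letters $i$ with $\gs\in S_i$. The family of all $\gs$-sequences is the \emph{pattern} of the word. If an orbit has no conflict, then the parties that are eligible at the same moment are all elected at that moment, and their order is immaterial. Hence all orbits with the same starting point are then free of conflicts and have the same pattern.

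\begin{lemma}\label{Lloc}
Let $v_0$ be regular, and suppose that an orbit from $x_0$ has no conflict. Then, for $(x,v)$ near $(x_0,v_0)$ with $x\in K_v$, no orbit from $x$ has a conflict, and the pattern does not depend on $(x,v)$.
\end{lemma}

\begin{proof}
Suppose that $(x_k,v_k)\to(x_0,v_0)$ and that there are orbits from $x_k$ with a conflict at step $m_k$. If $m_k$ has a bounded subsequence, passing to the limit gives a conflict in an orbit from $x_0$. Otherwise it gives a past ending in a conflict. Both are impossible, so some neighbourhood is free of conflicts.

We may take this neighbourhood connected, since in the coordinates $v_\gs x_\gs$ the set $K_v$ is a fixed polytope. Passing to the limit again shows that each finite initial part of each $\gs$-sequence is locally constant on the neighbourhood. It is therefore constant.
\end{proof}

Suppose that a word $w$ resets every ballot. The connected components of the set of parties in $w$ are its \emph{blocks}. For a block $b$, let $w_b$ be the subword of its letters, $\Pi_b$ the set of ballots approving some party in $b$, and $M_b$ their total weight. The sets $\Pi_b$ partition $\Pi$.

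\begin{lemma}\label{Lper}
Let $v$ be regular.
\begin{enumerate}
\item[(i)] From some step on, every orbit has the pattern of a periodic word $www\cdots$.
\item[(ii)] For an orbit indexed by $\mathbb Z$, the word $w$ can be chosen so that the seats of each block $b$ are periodic on the whole time axis, with period $|w_b|/M_b$, and no party outside $w$ is elected.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The set $\Lambda$ of final states of pasts is compact, and orbits starting in $\Lambda$ have no conflict. By Lemma \ref{Lloc}, only finitely many patterns occur for starting points in some neighbourhood of $\Lambda$. Every orbit approaches $\Lambda$, as is seen by passing to the limit. So the same pattern begins at two steps that are so far apart that every ballot is reset between them. Let $w$ be the word between these steps. Then the pattern is that of $www\cdots$.

(ii): The orbit lies in $\Lambda$, so one pattern begins at arbitrarily early steps. As in (i), it is the pattern of some $www\cdots$. At time $t$, let $\ell_\gs:=t-x_\gs$ be the time when $\gs$ was last reset. A seat for $i$ acts by
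\[
\ell\mapsto P_i\ell+W_i^{-1}1_{S_i},
\]
and these maps commute for non-adjacent parties. Thus the times of the seats in $b$ are obtained by iterating the map belonging to $w_b$. This map commutes with adding constants and raises $\sum_{\Pi_b}v_\gs\ell_\gs$ by $|w_b|$. Its iterates contract modulo constants, by Lemma \ref{Lcontr} for the block. Hence the time between corresponding seats in consecutive copies of $w_b$ tends to $|w_b|/M_b$, uniformly in the starting state. Since we may start arbitrarily early, it equals $|w_b|/M_b$.
\end{proof}

\section{Hausdorff dimension}\label{Shaus}

\begin{theorem}\label{Treg}
For every system, the set $E_0$ of non-regular votes has Hausdorff dimension at most $d-1$.
\end{theorem}

We use induction on the number of parties. With one party there is no conflict. If the system is disconnected, a past ending in a conflict restricts to such a past for one component. The result then follows by induction, since $\dim(F\times\R^m)\le\dim F+m$.

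So let the system be connected. Call $v$ \emph{generic} if its coordinates are algebraically independent over $\Q$. Let $E_1$ consist of the non-generic votes and the votes that are non-regular for some system on $\Pi$ obtained by deleting one party. By induction, $\dim E_1\le d-1$. Fix $v_0\notin E_1$.

\subsection{Missing parties}

\begin{lemma}\label{Lmiss}
There are $L$ and a compact neighbourhood $U_0$ of $v_0$ such that, for $v\in U_0$, the word of every past ending in a conflict is an $L$-word.
\end{lemma}

\begin{proof}
Consider a past for $v_0$ in which party $k$ gets no seat. We claim that it ends neither in a conflict nor with $k$ eligible.

The other parties cover $\Pi$, and the past is also a past for the system without $k$. For that system $v_0$ is regular, so a final conflict must involve $k$. Suppose then that $k$ is eligible at the end. Extend the past to a two-sided orbit of the smaller system, and apply Lemma \ref{Lper}(ii).

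The contribution of $\Pi_b$ to $V_k$ is a periodic function of time. Its supremum is its value just before a seat for some $j\in b$. List the seats of $b$ in order of time. Then this supremum is $\Phi_b(v_0)$, where $\Phi_b$ is the function \eqref{Phi} for the block, with a periodic word $\go$ and $T=S_k\cap\Pi_b$. It is a rational function over $\Q$ of the votes in $\Pi_b$.

The frequencies $M_b/|w_b|$ are linearly independent over $\Q$. By Kronecker's theorem, the supremum of $V_k$ over negative times is $\sum_b\Phi_b(v_0)$. This sum is at most $1$, since the past lies in $K_{v_0}$. It is at least $1$, since $k$ is eligible at the end. As $v_0$ is generic, $\sum_b\Phi_b=1$ identically. The terms depend on disjoint sets of variables, so each is constant, and one of them is positive. This contradicts Lemma \ref{Lsink}, because $S_j\not\subseteq S_k$. The claim follows.

Passing to the limit now gives $L$ and $U_0$ such that, for $v\in U_0$ and every $k$, no segment of $L$ seats avoiding $k$ ends in a conflict or with $k$ eligible. So in a past ending in a conflict, $k$ occurs among the last $L$ letters, and also among the $L$ letters preceding each occurrence of $k$.
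\end{proof}

\subsection{The number of words}
Let $Y_v$ be the set of left-infinite $L$-words that are words of pasts for $v$. It is compact, and invariant under deletion of the last letter.

\begin{lemma}\label{Lent}
For each $\eps>0$ there is a neighbourhood $U$ of $v_0$ such that $O(e^{\eps n})$ words of length $n$ occur in $\bigcup_{v\in U}Y_v$.
\end{lemma}

\begin{proof}
Consider a two-sided orbit for $v_0$ with an $L$-word $\go$. We first show that it has only finitely many ties at positive steps. Otherwise there are $i\ne j$ and an infinite set of $n>0$ for which $x=x(0)$ solves
\[
g_{ij}\bigl(f_{\go_{n-1}}\circ\dots\circ f_{\go_0}(x)\bigr)=0 .
\]
These equations are affine in $x$, with coefficients in $\Q(v_0)$. Hence they have a solution $R(v_0)$, where $R$ is a vector of rational functions over $\Q$. Since $v_0$ is generic, $R(v)$ solves them identically in $v$.

Let $\go^*$ be a limit point of the words $(\dots,\go_{n-2},\go_{n-1})$ for these $n$. By \eqref{contr}, $g_{ij}(x^{\go^*}(v))=0$ off the poles of $R$, and thus for all $v\in\Omega$. This contradicts Lemma \ref{Lsink}.

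Now take an invariant probability measure on $Y_{v_0}$, and pass to its two-sided extension. The letters before step $0$ determine $x(0)$. By Poincar\'e recurrence and the above, there is almost surely no tie at $x(0)$. So these letters determine $\go_0$, and the measure has entropy zero. By the variational principle \cite{Walters}, $Y_{v_0}$ has topological entropy zero.

Choose $m$ such that at most $e^{\eps m}$ words of length $m$ occur in $Y_{v_0}$. Passing to the limit shows that no other word of length $m$ occurs in $Y_v$ for $v$ near $v_0$. Cutting longer words into pieces of length $m$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{Treg}}
We use the following case of a theorem of Wongkew \cite{Won}. Given a non-zero polynomial on $\R^d$ of degree at most $D\ge1$, the points of a fixed ball within distance $r\le1$ of its zero set have volume $O(D^dr)$, uniformly in the polynomial. They can therefore be covered by $O(D^dr^{1-d})$ balls of radius $2r$.

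Consider the functions $g(v)=g_{ij}(x^\go(v))$, where $i\ne j$ and $\go$ is an $L$-word. By Lemmas \ref{Lcontr} and \ref{Lsink}, they form a compact family of analytic functions, none of which vanishes identically. Hence there is an integer $k\ge1$ such that, at each point of $U_0$, each $g$ has a derivative of order at most $k$ that is uniformly bounded away from $0$. By Taylor's formula there is $c>0$ with
\begin{equation}\label{taylor}
\sup_{|v'-v|\le r}|g(v')|\ge cr^k
\end{equation}
for all $v\in U_0$ and all small $r$.

Let $w$ consist of the last $n$ letters of $\go$, and put $g_w:=g_{ij}(f_w(0))$. This is a rational function of degree $O(n)$. By \eqref{contr}, $|g-g_w|<\delta_n:=C\lambda^n$ near $U_0$. Define $r_n$ by $cr_n^k=2\delta_n$.

Let $\eps>0$, and take $U\subset U_0$ as in Lemma \ref{Lent}. If $v\in E_0\cap U$, then Lemma \ref{Lmiss} gives $g(v)=0$ for some $i\ne j$ and $\go\in Y_v$. Thus $|g_w(v)|<\delta_n$. For large $n$, \eqref{taylor} gives a point within distance $r_n$ where $|g_w|>\delta_n$. So $v$ is within $r_n$ of the algebraic set $\{g_w^2=\delta_n^2\}$.

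There are $O(e^{\eps n})$ choices of $(w,i,j)$. Hence $E_0\cap U$ is covered by $O(e^{\eps n}n^dr_n^{1-d})$ balls of radius $2r_n$, and
\[
\dim(E_0\cap U)\le d-1+\frac{\eps k}{\log(1/\lambda)} .
\]
Here $k$ and $\lambda$ do not depend on $\eps$. So, for every $\eta>0$, each point outside $E_1$ has a neighbourhood in which $E_0$ has dimension at most $d-1+\eta$. Countably many of these cover $\Omega\setminus E_1$, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{Tgen}}\label{SSpf}
Suppose that $S_j\subsetneq S_k$. Just before any moment at which seats are awarded, all $x_\gs$ are positive, so $V_j<V_k\le1$. Thus $j$ never gets a seat. Deleting all such parties leaves a system.

Let $E$ consist of $E_0$ and the votes for which an orbit from $0$ has a conflict. The latter votes satisfy one of countably many equations $g_{ij}(f_w(0))=0$, and these are non-trivial by Lemma \ref{Lsink}. Hence $\dim E\le d-1$. By Lemma \ref{Lloc}, $\Omega\setminus E$ is open and the pattern is locally constant on it. Together with Lemma \ref{Lper}(i), this proves (ii).

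Let $w$ be the word in Lemma \ref{Lper}(i), and let $a_i$ be the number of times $i$ occurs in it. Parties with $a_i=0$ get finitely many seats. For adjacent parties in $w$ we have $n_i/a_i-n_j/a_j=O(1)$, and so this holds throughout each block $b$. By the balance, $b$ gets $M_bt+O(1)$ seats in time $t$, while $n=Mt+O(1)$. Therefore
\[
n_i=\frac{a_i}{|w_b|}\cdot\frac{M_b}{M}\,n+O(1),\qquad i\in b .
\]
The blocks and the ratios $a_i/|w_b|$ are determined by the pattern. This proves (i) and (iii). \qed

\section{Three parties}\label{Sthree}

\subsection{An interval exchange}
Given $l_1,\dots,l_4>0$, take disjoint copies of the intervals
\[
I_1=[-l_3,l_4),\qquad I_2=[-l_1,l_2),\qquad I_3=[-l_3,l_2).
\]
Let $L_k$ and $R_k$ be the negative and the non-negative part of $I_k$. Define a bijection $T$ of the union by the translations
\begin{equation}\label{edges}
\begin{array}{c|cccccc}
\text{part}&L_1&R_1&L_2&R_2&L_3&R_3\\ \hline
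\text{is mapped into}&I_3&I_1&I_2&I_3&I_1&I_2\\
\text{by adding}&l_2&-l_3&l_2&-l_3&l_4&-l_1
\end{array}
\end{equation}
Each $I_k$ consists of the image of an $R$-part followed by the image of an $L$-part. In $I_3$ these images meet at $\gamma:=l_2-l_3$.

\begin{lemma}\label{Liet}
The lengths can be chosen so that the forward orbit of $\gamma$ avoids the three points $0$, and its frequency of visits to $I_3$ does not converge.
\end{lemma}

\begin{proof}
In each of four \emph{moves} we replace one length $l_i$ by a smaller positive length $l_i'$. The first return map to the smaller intervals is then the map $T'$ defined by the new lengths. The table gives those return itineraries that have more than one letter, and the itinerary that leads from $\gamma$ to $\gamma'$. All entries are read off from \eqref{edges}.
\[
\begin{array}{c|l|l|l}
&\text{lengths}&\text{return itineraries}&\gamma\to\gamma'\\ \hline
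1&l_1=l_1'+l_2&R_3'=R_3L_2&\text{empty}\\
2&l_2=l_2'+l_1+l_3&L_2'=L_2R_2R_3,\ \ L_1'=L_1R_3R_2&R_3R_2\\
3&l_3=l_3'+l_2+l_4&R_2'=R_2L_3L_1,\ \ R_1'=R_1L_1L_3&L_3L_1\\
4&l_4=l_4'+l_3&L_3'=L_3R_1&\text{empty}
\end{array}
\]
In move 2, $\gamma=l_2'+l_1$ passes through $l_2'\in I_2$ to $\gamma'$. In move 3, $\gamma=-l_3'-l_4$ passes through $-l_3'\in I_1$ to $\gamma'$.

Make move 3 once, and then infinitely many rounds. A round consists of move 1 repeated $m$ times, move 2, move 4 repeated $m'$ times, and move 3. Here $m,m'\ge1$ may depend on the round.

Every such sequence is realized by positive lengths. Indeed, each move expresses the old lengths by a non-negative invertible matrix in the new ones, and the product over two rounds is strictly positive. Compactness gives a compatible sequence of non-zero non-negative length vectors, and these must then be strictly positive.

The last column of the table produces longer and longer prefixes of the itinerary of $\gamma$. The points on these prefixes are either the non-zero points just listed, or lie outside the current intervals. So the orbit avoids the points $0$.

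Write all itineraries in the original letters, and let $\varphi$ denote the fraction of letters with index $3$. After the initial move, $\varphi(L_2)=0$ and $\varphi(R_1)=1/3$. Suppose that $\varphi(L_2)<1/10$ and $\varphi(R_1)>1/4$ at the start of a round.

The first half of the round appends $R_3L_2^mR_2$ to the prefix, replaces $L_2$ by $L_2R_2R_3L_2^m$, and leaves $R_1$ unchanged. For large $m$, the whole prefix and the new $L_2$ both have $\varphi<1/10$. In terms of the updated words, the second half appends $L_3R_1^{m'}L_1$, replaces $R_1$ by $R_1L_1L_3R_1^{m'}$, and leaves $L_2$ unchanged. For large $m'$, the whole prefix and the new $R_1$ both have $\varphi>1/4$. The frequency thus oscillates for ever.
\end{proof}

\subsection{The votes}
We use Section \ref{SStwo} with $\alpha=3/8$, $\beta=1/5$ and $\zeta=5/8$, and add a party $C$. The votes are
\[
\begin{array}{c|ccccccc}
\gs&A&B&AB&AC&BC&ABC&C\\ \hline
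v_\gs&\alpha-q&\beta-r&\zeta-s&q&r&s&c
\end{array}
\]
Here $c$ is small, and $(q,r,s)$ is within $O(c)$ of the \emph{base point} $(0.33,0.12,0.15)$.

We have $y^*=7/8$ and $G(y+1)=(7+y)/11$. Suppose that a seat for $A$ leaves an excess in $(0,7/8)$, and that $C$ stays out. Then $A$ and $B$ follow the word $(ABA)^\infty$, and converge at rate $1/11$ per period to a periodic orbit of period $5/2$. In this orbit the three seats $A,A,B$ following a seat for $B$ come at the times $s_1,s_2,s_3=0.7,\,1.7,\,2.5$. Just before them, the pair $(x_A,x_B)$ equals
\[
x^1=(1.5,\,0.7),\qquad x^2=(1,\,1.7),\qquad x^3=(0.8,\,2.5).
\]
Let $h_k$ be the value of $qx_A+rx_B+s\min(x_A,x_B)$ at $x^k$. The linear map $(q,r,s)\mapsto(h_1,h_2,h_3)$ is invertible. At the base point, $h_1=h_2=h_3=0.684$.

Just after a seat for $C$, the state is determined by $x=(x_A,x_B)$, since $x_{AB}=\min(x_A,x_B)$. The next table describes what happens, at the base point and while $C$ stays out, from the three points $x^k$ and from the initial state $x^0=(0,0)$. Decimals marked by dots are truncated.
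\[
\begin{array}{c|c|c|c|c|c}
k&\text{masses of }A,B,AB&\Delta_A&\Delta_B&\text{seats}&\text{excess after them}\\ \hline
0&0,\ 0,\ 0&1&1.21..&ABA&0.63..\\
1&0.0675,\ 0.056,\ 0.3325&0.6&0.74..&ABA&0.62..\\
2&0.045,\ 0.136,\ 0.475&0.48&0.47..&BA&0.77..\\
3&0.036,\ 0.2,\ 0.38&0.584&0.50..&BA&0.77..
\end{array}
\]
In the first two rows, the first seat leaves the excess $1$ and $0.88$, respectively, and both exceed $y^*$. So the first $B$ has position $m_k$, where $m_0=m_1=2$ and $m_2=m_3=1$, and it is followed by $(AAB)^\infty$.

All the inequalities are strict. Hence, for small $c$, the same words occur for $x$ in the disc $U_k$ of radius $\sqrt c$ about $x^k$, $k=1,2,3$. Put $U_0:=\{x^0\}$. On $U_k$ define the affine function
\[
\psi(x):=\frac{v_Ax_A+v_Bx_B+v_{AB}\min(x_A,x_B)-m_k-0.3}{1.2}.
\]
Its partial derivatives on $U_1,U_2,U_3$ are positive and bounded away from $0$. Its values $\psi_k$ at $x^k$, for the base point, are given by
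\[
1.2\,(\psi_0,\psi_1,\psi_3,\psi_2)=(-2.3,\,-1.844,\,-0.684,\,-0.644).
\]
Thus
\begin{equation}\label{order}
\psi_2-\tfrac52<\psi_0<\psi_1<\psi_3<\psi_2,
\end{equation}
with all gaps at least $1/30$.

\subsection{The return map}
Start from $x\in U_j$ and let $A$ and $B$ run without $C$. Call the $k$th seat after the $(n+1)$th $B$ the \emph{peak} $(k,n)$, for $k=1,2,3$. In the periodic orbit, the total mass just before these seats is $1.14$, $1.34$ and $1.3$. By the balance, the peak $(k,n)$ therefore occurs at time
\[
\tfrac52n+s_k-\psi(x)+O(11^{-n}),
\]
and just before it $(x_A,x_B)=x^k+O(11^{-n})$. The errors are affine in $x$, and the bounds apply to their coefficients. Consequently, just before this peak,
\begin{equation}\label{xi}
\xi_{k,n}(x):=\frac{1-V_C}{c}=\psi(x)-t_{k,n}+O(11^{-n}/c),
\end{equation}
where $t_{k,n}:=\frac52n+s_k-(1-h_k)/c$.

Let $\nu$ be a large integer and put $c:=0.316/(2.5\nu)$. Below, $o(1)$ refers to $\nu\to\infty$. In place of $(q,r,s)$ we use the parameters
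\[
\vartheta_1:=t_{3,\nu-1},\qquad\vartheta_3:=t_{1,\nu},\qquad\vartheta_2:=t_{2,\nu},
\]
restricted to the cube $|\vartheta_j-\psi_j|\le1/200$. Then $h_k=0.684+O(c)$, so $(q,r,s)$ is indeed within $O(c)$ of the base point. By \eqref{order}, the numbers $t_{k,n}$ increase along the sequence of peaks.

Party $C$ cannot get a seat early. To see this, put $u=x_{AC}$ and $u'=x_{BC}$. Then $x_{ABC}=\min(u,u')$, and
\[
V_A\ge\alpha u+\zeta\min(u,u'),\qquad V_B\ge\beta u'+\zeta\min(u,u').
\]
Considering $u'\le u$ and $u<u'$ separately gives
\[
qu+ru'+s\min(u,u')\le\bigl(0.88+o(1)\bigr)\max(V_A,V_B)<0.9 .
\]
So $V_C<1$ until time $0.1/c$. Later peaks have $n\ge\nu/4$, and the error in \eqref{xi} is then exponentially small in $\nu$.

Since $V_C$ increases between peaks, $C$ gets its seat before the first peak with $\xi_{k,n}<0$, unless a tie occurs. It precedes that peak by the time $-c\xi_{k,n}/W_C$. The new state is therefore
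\begin{equation}\label{F}
x^k+\frac{c}{W_C}\bigl(\psi(x)-t_{k,n}\bigr)(1,1)+O(11^{-n}),
\end{equation}
which lies in $U_k$.

From $x^0$, the peak in question is $(3,\nu-1)$, by \eqref{order}. From $U_j$, $j=1,2,3$, there are two possibilities, decided by the sign of a single function $\xi_j$:
\[
\begin{array}{c|c|c|c}
j&\xi_j&\text{peak if }\xi_j<0\ (L_j)&\text{peak if }\xi_j>0\ (R_j)\\ \hline
1&\xi_{3,\nu-1}&(3,\nu-1)&(1,\nu)\\
2&\xi_{2,\nu}&(2,\nu)&(3,\nu)\\
3&\xi_{1,\nu}&(1,\nu)&(2,\nu)
\end{array}
\]
These are the six transitions of \eqref{edges}. If $\xi_j\ne0$, there is no tie up to and including the next seat for $C$.

Extend each of the six affine maps \eqref{F} to the whole of its disc, and order $\R^2$ coordinatewise. For large $\nu$, the following statements hold uniformly on the cube.
\begin{enumerate}
\item[(a)] Each map is a contraction into the appropriate $U_k$, and its matrix has positive entries.
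\item[(b)] Each $\xi_j$ has positive partial derivatives, and $\xi_j=\psi_j-\vartheta_j+o(1)$ on $U_j$.
\item[(c)] In each $U_k$, the image of the incoming $R$-map lies strictly below the image of the incoming $L$-map. In $U_3$, the image of $x^0$ lies strictly between them.
\end{enumerate}
Here (a) and (b) are immediate from \eqref{xi} and \eqref{F}. For (c), the factor $\psi(x)-t_{k,n}$ is at least $-1/200-o(1)$ for an $L$-map, and at most $-1/30+1/200+o(1)$ for an $R$-map. For $k=3$, it is within $1/200+o(1)$ of $-1.5$, $-0.38$ and $0$ for the $R$-map, for $x^0$ and for the $L$-map, respectively.

\subsection{Proof of Theorem \ref{Tthree}}
Each index $k$ has exactly one incoming $L$-transition and one incoming $R$-transition. A backward path from $k$ is thus given by a sequence of letters $L$ and $R$, the most recent first. A \emph{history} at $k$ is either an infinite such sequence, or a finite one that leads back to the index $3$ and is terminated by a symbol $*$, which stands for the step from $x^0$. Order histories lexicographically, with $R<*<L$.

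By (a), a history $H$ determines a point $x(H)\in U_k$ that depends continuously on $\vartheta$. By (a) and (c), $H<H'$ implies that $x(H)$ lies strictly below $x(H')$.

Take $T$ from Lemma \ref{Liet}, and let $H_k$ be the backward itinerary of $0\in I_k$. By (b), the map
\[
\vartheta\mapsto\bigl(\vartheta_k+\xi_k(x(H_k))\bigr)_{k=1}^3
\]
sends the cube into itself. Choose $\vartheta$ to be a fixed point, by Brouwer's theorem. Then $\xi_k(x(H_k))=0$ for all $k$. Hence an election that has reached $U_k$ with the finite history $H$ continues by $L_k$ if $H<H_k$, and by $R_k$ if $H>H_k$. In particular, no tie occurs.

The orbit of $\gamma$ obeys the same rule. Let $z=T^n\gamma\in I_k$, and let $H$ be its last $n$ letters, in reverse order, followed by $*$. Pull back $z$ and $0$ together. They keep their order as long as their letters agree. At a first disagreement, the left point has the letter $R$ and the right point has $L$. If there is no disagreement in $n$ steps, we compare $\gamma$ with a different point of $I_3$. That point has the letter $R$ if it is to the left of $\gamma$, and $L$ if it is to the right. Thus $z<0$ implies $H<H_k$, and $z>0$ implies $H>H_k$. By induction, the election follows the itinerary of $\gamma$.

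Between a seat for $C$ with index $j$ and the next one, at the peak $(k,n)$, party $B$ gets $n+1$ seats and $A$ gets $m_j+2n+k-2$. So $n_A-2n_B$ changes by $m_j+k-4$. Since $m_k+k-4$ equals $-1,-1,0$ for $k=1,2,3$, we obtain
\[
n_A-2n_B+n_C=\#\{\text{visits to }U_3\}+O(1).
\]
By Lemma \ref{Liet}, $(n_A-2n_B+n_C)/n_C$ diverges. As $\liminf n_C/n>0$, the proportions do not converge.

For $N>3$, add parties that appear only on their own one-party ballots, choosing their weights successively outside countable sets to avoid ties. This does not change the seats of $A$, $B$ and $C$. \qed

\section{Integer votes}\label{Sint}\noindent
Multiplying all votes by a constant does not change the result, so it suffices to find rational votes. We arrange that one quantity converges geometrically, unaffected by who is elected. Its small remaining error pushes the election away from each of two periodic orbits in turn.

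\subsection{The votes}
Let $\eps>0$ be a small rational number; all limits in this subsection refer to $\eps\to0$. In Section \ref{SStwo}, take $\beta=\eps$ and $\alpha=3\eps-2\eps^2$. Then $y^*=2-2\eps$, and $G(y)=1-3\eps+O(\eps^2)$ for bounded $y$. We add two parties.

Party $C$ is approved by $7/10$ of class $A$ and by a fraction $\theta$ of class $B$. Its part of class $AB$ is chosen so that it has total weight $\theta$ in the classes $A$ and $AB$. There are also votes of weight $c$ for $C$ alone.

Party $D$ is approved by all of class $A$, by a quarter of class $B$, and by all of class $AB$ except a part of weight $\delta=\alpha/4-\eta$. Within each class, approval of $D$ is independent of approval of $C$.

The numbers $\eta$, $\theta$ and $c$ are defined in turn. Put
\[
u(y):=G(3y/10)+\frac{5\eps}{4\mu}=1-\tfrac74\eps+O(\eps^2).
\]
Let $a=2+O(\eps)$ be the solution of $a=1+G(1+u(a))$, and define
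\begin{align*}
y_+&:=1+u(a)=2-\tfrac74\eps+O(\eps^2),\\
\eta&:=\frac{3\beta(y_+-y^*)}{4(1-\beta y_+)}=\tfrac3{16}\eps^2+O(\eps^3),\\
y_-&:=y^*-4\eta/\beta=2-\tfrac{11}4\eps+O(\eps^2).
\end{align*}
Then $W_D=1-\delta+\beta/4<1$. With $\tau(y):=(1-\beta y/4)/W_D$, let
\[
H(y):=1-\frac\alpha\mu\Bigl(1-\delta\tau(y)-\tfrac34\beta\bigl(y+\tau(y)\bigr)\Bigr).
\]
This function is affine, with slope $\frac94\eps^2+O(\eps^3)$. Let $b=1+O(\eps)$ be the solution of $b=H(1+u(b))$, and determine $\theta$ from the linear equation
\begin{equation}\label{theta}
(1-\theta)b+\frac{\frac54-\alpha(\frac7{10}-\theta)b}{M}=y^*.
\end{equation}
Finally, put $\rho:=1-\theta$ and
\[
\kappa:=\frac{\alpha(\frac7{10}-\theta)}{\beta},\quad
z^*:=\frac5{4\kappa},\quad
c:=\frac{M(1-\theta z^*)}{6+\theta z^*},\quad
\lambda:=\frac{\rho c}{c+\theta M}.
\]
All these numbers are rational, and
\begin{equation}\label{lims}
(\theta,\kappa,z^*,c,\lambda)\to\bigl(\tfrac14,\tfrac{27}{20},\tfrac{25}{27},\tfrac{83}{673},\tfrac{83}{335}\bigr).
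\end{equation}
In particular, the votes are well defined for small $\eps$.

\subsection{The cycles}

\begin{lemma}\label{Lcyc}
For small $\eps$, the election consists of cycles $n=0,1,\dots$, each having six seats followed by a seat for $C$. Let $y_0=0$, and let $y_{n+1}$ be the excess after the sixth seat of cycle $n$. There are constants $C_1>C_2>0$ and $\lambda_a,\lambda_b\in(0,\lambda)$ such that the six seats of cycle $n$ are as follows.
\begin{enumerate}
\item[(i)] If $y_n<b+C_2\lambda^n$, they are $AABAAA$, and $y_{n+1}=3+O(\eps)$.
\item[(ii)] If $b+C_2\lambda^n<y_n<a+C_1\lambda^n$, they are $BAADBA$, and
\[
y_{n+1}=b+\lambda_b(y_n-b-C_1\lambda^n)=1+O(\eps).
\]
\item[(iii)] If $y_n>a+C_1\lambda^n$, they are $BAABAA$, and
\[
y_{n+1}=a+\lambda_a(y_n-a-C_1\lambda^n)=2+O(\eps).
\]
\end{enumerate}
In case of equality, either neighbouring alternative may occur.
\end{lemma}

\begin{proof}
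We first ignore $C$. Consider a seat for $A$ that leaves a bounded excess $y$, of which $D$ has its proportional share. At time $t$ later,
\[
V_D=\tfrac34V_A+\tfrac14V_B+\eta t .
\]
By the definitions of $y_\pm$, the next seat goes to $A$ if $y<y_-$, to $D$ if $y_-<y<y_+$, and to $B$ if $y>y_+$. A seat for $B$ is followed by one for $A$, since $\mu,W_D<1$.

A seat for $D$ comes after time $\tau=\tau(y)$. It leaves the mass $\delta\tau$ in class $AB$, and $\frac34\beta(y+\tau)=\frac94\eps+O(\eps^2)$ in class $B$. At the next seat we thus have $V_D<V_A$ and $V_B-V_A=\frac14\eps+O(\eps^2)>0$. So $D$ is followed by $B$ and $A$, and the excess is then $H(y)$.

We prove the lemma by induction, together with the following statement. Just before the seat for $C$ that ends cycle $n-1$, the ballots in classes $A$ and $AB$ have a common free power $g$, those in class $B$ have $y_n+g$, and the total mass is
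\begin{equation}\label{zn}
z_n:=Mg+\beta y_n=z^*(1-\lambda^n).
\end{equation}
For $n=0$ we take $g=0$, which gives the initial state. By \eqref{lims}, $0.69<z_n<0.93$ for $n\ge1$.

\emph{The first seat.}
The seat for $C$ leaves the masses
\[
(\rho\alpha-\kappa\beta)g,\qquad\rho\beta(y_n+g),\qquad(\rho\zeta+\kappa\beta)g
\]
in the classes $A$, $B$ and $AB$. Their sum is $\rho z_n$. At the time $1-\rho g$, when $V_A=1$, we have
\[
V_B-1=\beta(\rho y_n+\kappa g-y^*),\qquad V_D-1=\tfrac14\eps(\rho y_n-2)+O(\eps^2).
\]
Here $y_n$ is close to $0$, $1$, $2$ or $3$. In the first three cases $D$ is behind $A$, and in the last it is behind $B$. So the first seat goes to $B$ if $\rho y_n+\kappa g>y^*$, and to $A$ if the opposite inequality holds. By \eqref{theta} and \eqref{zn},
\[
\rho y_n+\kappa g-y^*=\Bigl(\rho-\frac{\kappa\beta}M\Bigr)(y_n-b)-\frac{5\lambda^n}{4M}.
\]
The condition for $B$ is thus $y_n>b+C_2\lambda^n$, where $C_2\to5/3$ as $\eps\to0$. It holds whenever $y_n$ is close to $2$ or $3$.

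\emph{The next five seats.}
Suppose that $A$ comes first. The excess is then $\rho y_n+1$, which is $1$ for $n=0$ and close to $7/4$ otherwise. So $A$ gets another seat, and the excess becomes $2$ or close to $11/4$, in both cases more than $y_+$. Then come $B$, $A$, $A$, leaving the excess $2-3\eps+O(\eps^2)<y_-$. The sixth seat therefore goes to $A$. This is (i).

Suppose that $B$ comes first. Then $A$ follows, and the masses above show that the excess becomes
\[
G(\rho y_n+\kappa g)+\kappa\beta g=G(3y_n/10)+\frac{\beta\kappa z_n}{\mu}=u(y_n-C_1\lambda^n),
\]
where $C_1:=25/(6\alpha)$. The third seat goes to $A$ and leaves the excess
\[
y=1+u(y_n-C_1\lambda^n)=2-(3-\kappa z_n)\eps+O(\eps^2).
\]
Since $\kappa z_n>0.9$, we have $y>y_-$. If $y_n<a+C_1\lambda^n$, then $y<y_+$, the remaining seats are $DBA$, and $y_{n+1}=H(y)$. If $y_n>a+C_1\lambda^n$, they are $BAA$, and $y_{n+1}=1+G(y)$. This gives (ii) and (iii), where $\lambda_b$ and $\lambda_a$ are positive and of order $\eps^4$.

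\emph{The seat for $C$.}
Each of the six seats takes time at most $1$. During them, the classes $A$ and $B$ have mass $O(\eps)$, and the part of class $AB$ that approves $C$ has mass at most $\theta+O(\eps)$. Hence $V_C\le6c+\theta+O(\eps)$. This is less than $1$, because $\frac{498}{673}+\frac14<1$. So $C$ does not intervene.

Each of the three words ends with $A$, and contains a $B$ that is not followed by any $D$. After the sixth seat, the free powers thus have the asserted form, and $C$ has exactly the fraction $\theta$ of the total mass $z$. At time $t$ from the start of the cycle,
\[
z=\rho z_n+Mt-6,\qquad V_C=ct+\theta z .
\]
Solving $V_C=1$ gives $z=\lambda z_n+(1-\lambda)z^*=z_{n+1}$. This happens at time $z_{n+1}+O(\eps)<0.95$ after the sixth seat, whereas the other parties need time $1-O(\eps)$. So $C$ gets the seventh seat, which completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{Tint}}
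(i): Fix $\eps$ as in Lemma \ref{Lcyc}, and consider a run of cycles of type (iii) beginning with cycle $n$. As long as it lasts,
\[
y_{n+j}-a=\lambda_a^j(y_n-a)-e_j,\qquad0\le e_j=O(\lambda^{n+j}).
\]
The run ends when this difference falls to $C_1\lambda^{n+j}$ or below. Since $\lambda_a<\lambda$, every run is finite. If $y_n-a$ is bounded below by a positive constant, its length is
\begin{equation}\label{run}
n\,\frac{\log(1/\lambda)}{\log(\lambda/\lambda_a)}+O(1).
\end{equation}
The same holds for runs of type (ii), with $b$, $\lambda_b$ and $C_2$.

Now let $n$ be large. A run of type (ii) keeps $y$ near $1$, so it is followed by a cycle of type (i). This leaves $y$ near $3$ and starts a run of type (iii). That run ends with $y=a+o(1)$, and so starts a run of type (ii). Hence runs of the two types alternate for ever. By \eqref{run}, each lasts at least a fixed fraction of the time that has already elapsed.

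If $n_D/n$ converged, the proportion of seats for $D$ within these runs would have the same limit. But it is $1/7$ in runs of type (ii) and $0$ in runs of type (iii). For $N>4$, add parties that appear only on their own one-party ballots.

(ii): Remove $D$, and take instead $\alpha=3\eps-\eps^2$, so that $y^*=2-\eps$. Put $H(y):=G(y+1)$, and define $u$, $b$, $\theta$ and $c$ as before. The proof of Lemma \ref{Lcyc} applies with $y_-=y_+=y^*$, except at one point. When $B$ comes first, the excess after the third seat is at most $2-\frac74\eps+O(\eps^2)<y^*$. The six seats are then always $BAAABA$, with the recursion of case (ii).

Thus runs of cycles $BAAABAC$ alternate with single cycles $AABAAAC$. By \eqref{run}, with $\lambda_b$, the latter occur $\Theta(\log n)$ times among the first $n$ seats. Hence $n_B=\frac27n-\Theta(\log n)$. \qed

\end{document}
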